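# A counting proof that frequently hypercyclic weighted shifts are chaotic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charpentier, Grosse-Erdmann and Menet proved that every upper frequently hypercyclic weighted shift is chaotic on a Banach sequence space whose unit vectors form a boundedly complete unconditional basis. They extended this to topologizable shifts on Fréchet sequence spaces. Their proof rests on a recurrence theorem of Bayart and Ruzsa for difference sets. We prove both results at once by a short direct count, which uses no recurrence theorem and no second-moment estimate.

## 1. Introduction

Let $X$ be a Fréchet space of real or complex sequences $(x_n)_{n\ge0}$ with continuous coordinate functionals, and let $e_n$ be the unit sequences. A *weighted shift* on $X$ is a continuous operator of the form
$$B_w(x_n)_{n\ge0}=(w_{n+1}x_{n+1})_{n\ge0},\qquad w_n\neq0 .$$

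An operator $T$ is *frequently hypercyclic* if there is a vector $x$ such that $\{n:T^nx\in U\}$ has positive lower density for every non-empty open set $U$. It is *$\mathcal U$-frequently hypercyclic* if the same holds with upper density. It is *chaotic* if it has a dense orbit and a dense set of periodic points.

The basis $(e_n)$ is *boundedly complete* if $\sum a_ne_n$ converges whenever its partial sums are bounded. The operator $T$ is *topologizable* if for every continuous seminorm $p$ there are a continuous seminorm $q$ and constants $C_i$ such that
$$p(T^iy)\le C_i\,q(y)\qquad(y\in X,\ i\ge0).\tag{1}$$
On a Banach space this is automatic.

**Theorem** (Charpentier, Grosse-Erdmann, Menet [8]). *Let $X$ be a Fréchet sequence space in which $(e_n)$ is a boundedly complete unconditional basis, and let $B_w$ be a topologizable weighted shift on $X$. The following are equivalent:*

* (i) *$B_w$ is $\mathcal U$-frequently hypercyclic;*
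* (ii) *$B_w$ is frequently hypercyclic;*
* (iii) *$B_w$ is chaotic;*
* (iv) *$\sum_{n\ge0}(w_1\cdots w_n)^{-1}e_n$ converges in $X$.*

This statement contains Theorem 2.1 of [8], on Banach spaces, and Theorem 2.9 of [8], on Fréchet spaces where every weighted shift is topologizable. Its substance is (i)⇒(iv). The other implications are classical [9, 10].

### Previous proofs

Bayart and Ruzsa [3] proved the theorem for $\ell^p$. It fails for $c_0$ by an example of Bayart and Grivaux [2]. The simplest earlier proof that I know consists of the combinatorial argument of [3, Theorem 8] followed by [8, Lemmas 2.2 and 2.5]. Starting from a set $A$ of return times, it has five steps.

1. A diagonal argument gives a sequence of intervals along which all the sets $A\cap(A-k)$ have densities $\eta_k$.
2. A second-moment computation and the Cauchy–Schwarz inequality bound the size of any family of translates of $A$ with small pairwise intersections.
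3. A maximal such family shows that the set $F$ of those $k$ for which $\eta_k$ is large has bounded gaps.
4. Averaging over return times bounds the partial sums of the part of the series (iv) indexed by $F$.
5. A finite sum of powers of the shift fills the gaps of $F$.

As noted in [3], Steps 1–3 can be replaced by Khintchine's recurrence theorem and Furstenberg's correspondence principle. Bès, Menet, Peris and Puig [5] adapted the method to upper Banach density on $\ell^p$. Cardeccia and Muro [7, Theorem 4.4] extended the Banach space theorem to upper Banach density and to a weaker recurrence hypothesis.

### What is new

The contribution of this paper is the proof of (i)⇒(iv) in Section 2. It dispenses with Steps 1–3 and merges the other two into one inequality.

We apply the sum of powers of the shift *first*, to the indicator of $A$. This produces the window count $f(n)=|A\cap[n,n+K)|$. For a suitable $K$, the mean of $f$ on long intervals where $A$ is densest is almost the maximum of $f$. So, on such intervals, no fixed translate of $f$ can have nearly all its mass outside $A$, and a subtraction gives the lower bound that we need at every coordinate.

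Averaging over return times and using sums of powers of the shift are ideas from [3, 8]. The use of windows of nearly extremal density was suggested by Hindman's covering theorem ([11]; see also [4]), although that theorem is not needed. The proof of (i)⇒(iv) quotes only the standard description of an unconditional basis.

Section 3 records what else the argument gives. An appendix, independent of the main proof, gives a direct construction of the counterexample on $H(\mathbb C)$ from [8].

## 2. Proof of the theorem

We regard sequences as functions on $\mathbb N_0$ and compare them coordinatewise. Intervals are intervals of integers, and their length is their cardinality.

### Two standard normalizations

*Removing the weights.* Put $v_n=(w_1\cdots w_n)^{-1}$, with $v_0=1$, and $Dy=(v_ny_n)_n$. Then $B_wD=DB$, where $(By)_n=y_{n+1}$. Replacing $X$ by $D^{-1}X$, with the transported topology, preserves all hypotheses and conclusions. So we assume that $B_w=B$. Condition (iv) now says that $\sum e_n$ converges.

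*Monotone seminorms.* Since the basis is unconditional, the multiplications $y\mapsto by$ with $\|b\|_\infty\le1$ form an equicontinuous family of operators on $X$ (see [1, Proposition 3.1.3] and, for Fréchet spaces, [12, Chapter 3]). In particular, $|y|\le|z|$ and $z\in X$ imply $y\in X$. Also, every continuous seminorm $p$ is dominated by the continuous seminorm $\tilde p(y)=\sup_{\|b\|_\infty\le1}p(by)$. This seminorm is *monotone*: $|y|\le|z|$ implies $\tilde p(y)\le\tilde p(z)$.

### Proof of (i)⇒(iv)

Let $p$ be a monotone continuous seminorm. By bounded completeness, it suffices to show that $\sup_Mp(\mathbf 1_{[0,M]})<\infty$. Take a monotone $q$ and constants $C_i$ as in (1), with $T=B$. In a Banach space, one can take $p=q$ to be an equivalent monotone norm.

**The return set.** Let $x$ be a $\mathcal U$-frequently hypercyclic vector, and let $R>q(2e_0)$. The open set $U=\{y:|y_0|>1,\ q(y)<R\}$ is non-empty, so $A=\{n:B^nx\in U\}$ has positive upper density. For $n\in A$ we have $|x_n|>1$. Thus $\mathbf 1_A\le|x|$, so $\mathbf 1_A\in X$ and
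$$q(B^n\mathbf 1_A)\le q(B^nx)<R\qquad(n\in A).\tag{2}$$

**The window.** Let $m_L$ be the largest number of points of $A$ in an interval of length $L$, and put $\delta=\inf_{L\ge1}m_L/L$. Cutting $\mathbb N_0$ into intervals of length $L$ shows that $m_L/L$ is at least the upper density of $A$. Hence $0<\delta\le1$. Since $(1-\delta)\delta<\delta$, we can fix $K$ with
$$c:=\delta K-(1-\delta)m_K>0 .$$
Put
$$f=\sum_{i=0}^{K-1}B^i\mathbf 1_A,\qquad\text{so that}\qquad 0\le f(n)=|A\cap[n,n+K)|\le m_K .$$
By (1) and (2), we have $p(B^nf)\le C:=R(C_0+\dots+C_{K-1})$ for all $n\in A$.

**The count.** Fix $M$. For any $L$ there is an interval $I\subset\mathbb N_0$ of length $L$ with $|A\cap I|\ge\delta L$. Moving an interval by one step loses at most one point of $A$. So, for $0\le k\le M$,
$$\sum_{n\in I}f(n+k)=\sum_{i=0}^{K-1}|A\cap(I+k+i)|\ge K(\delta L-M-K).$$
The terms with $n\notin A$ contribute at most $(1-\delta)L\,m_K$ to the left side. Subtracting them gives
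$$\sum_{n\in A\cap I}f(n+k)\ \ge\ cL-K(M+K)\qquad(0\le k\le M).\tag{3}$$
The left side of (3) is the $k$-th coordinate of $\sum_{n\in A\cap I}B^nf$. Since $p$ is monotone,
$$\bigl(cL-K(M+K)\bigr)\,p(\mathbf 1_{[0,M]})\ \le\ p\Bigl(\sum_{n\in A\cap I}B^nf\Bigr)\ \le\ CL .$$
Divide by $L$ and let $L\to\infty$. This gives $p(\mathbf 1_{[0,M]})\le C/c$, a bound independent of $M$. ∎

### The classical implications

These use neither bounded completeness nor topologizability. The implication (ii)⇒(i) is trivial.

For (iii)⇒(iv), let $y\ne0$ satisfy $B^Ny=y$ with $N\geq1$. Then $\sum_{i=0}^{N-1}B^i|y|$ is a non-zero constant sequence in $X$. Expanding it in the basis gives (iv).

For (iv)⇒(ii) and (iv)⇒(iii), we use the Frequent Hypercyclicity Criterion [10, Theorem 9.9 and Proposition 9.11]:

> Let $T$ be an operator on a separable Fréchet space. Suppose there are a dense set $X_0$ and a map $S:X_0\to X_0$ such that, for every $y\in X_0$, we have $TSy=y$ and both $\sum_nT^ny$ and $\sum_nS^ny$ converge unconditionally. Then $T$ is frequently hypercyclic and chaotic.

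Let $X_0$ be the space of finitely supported sequences, and let $S$ be the linear map with $Se_k=e_{k+1}$. Then $BS=\mathrm{Id}$ on $X_0$. The series $\sum_nB^ne_k$ is a finite sum. The series $\sum_nS^ne_k$ is a tail of $\sum e_n$, which converges unconditionally by (iv). So the criterion applies, and the theorem is proved. ∎

## 3. Complements

**Without bounded completeness.** The count does not use bounded completeness. So, for any unconditional basis and any topologizable $B_w$, condition (i) implies that the partial sums in (iv) are bounded. This recovers [8, Remarks 2.7 and 2.10(b)].

**Weaker recurrence.** Since $(m_L)$ is subadditive, $\delta=\lim m_L/L$ is the upper Banach density of $A$. We used only that $\delta>0$. Therefore the conditions of the theorem are also equivalent to the following one:

* (v) *Some $x\ne0$ returns to each of its neighbourhoods along a set of positive upper Banach density.*

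Clearly (i) implies (v). Conversely, the recurrence in (v) passes from $x$ to every multiple of $B^jx$, so we may assume $|x_0|>1$. If $R>q(x)$, then $U$ is a neighbourhood of $x$, and the proof applies unchanged. For Banach spaces, compare [5, 7].

**The space $H(\mathbb D)$.** The theorem shows that every $\mathcal U$-frequently hypercyclic weighted shift on $H(\mathbb D)$ is chaotic (cf. [8, Proposition 3.12]). Indeed, the topology is given by the norms $p_r(x)=\sum|x_n|r^n$, $0<r<1$, so the basis is unconditional and boundedly complete.

Continuity of $B_w$, tested on the $e_n$, shows that $(w_nr^n)_n$ is bounded for each $r<1$. Hence $\limsup|w_n|^{1/n}\le1$. For $r<\rho<1$ and each $i$, the constant
$$C_i=\sup_n|w_{n+1}\cdots w_{n+i}|\,r^n\rho^{-n-i}$$
is therefore finite, and $p_r(B_w^ix)\le C_i\,p_\rho(x)$. Thus $B_w$ is topologizable.

## Appendix. Topologizability cannot be omitted

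The basis of $H(\mathbb C)$ is also unconditional and boundedly complete. Nevertheless, the following holds.

**Proposition** ([8, Proposition 3.15]). *There is a frequently hypercyclic weighted shift on $H(\mathbb C)$ that is not chaotic.*

We give a self-contained construction. The idea of deleting sparse exceptional sets to control differences of return times follows Bonilla and Grosse-Erdmann [6].

*Proof.* **The shift.** For $n\in\mathbb Z$, let $d(n)$ be the distance from $n$ to $G=\{0\}\cup\{\pm4^k:k\ge0\}$. The function $d$ is even and $1$-Lipschitz, and $d(n)\le|n|$. Put
$$v_n=2^{-nd(n)}\quad(n\ge0),\qquad w_n=v_{n-1}/v_n\quad(n\ge1).$$
Then $w_n\le2^{n+d(n-1)}\le4^n$, so $B_w$ is continuous on $H(\mathbb C)$. Since $v_n=1$ infinitely often, (iv) fails, and $B_w$ is not chaotic. As in Section 2, $B_w$ is conjugate to $B$ on
$$Y=\Bigl\{x:\ \|x\|_R:=\sum_{k\ge0}|x_k|\bigl(R\,2^{-d(k)}\bigr)^k<\infty\ \text{ for all }R>0\Bigr\}.$$

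**The return times.** Choose integers $t_1<t_2<\cdots$ inductively, growing so fast that $Q_r=4^{t_r}$ and $\varepsilon_r=36r(2t_r+1)/Q_r$ satisfy
$$Q_r\ge16r,\qquad\sum_{s>r}\varepsilon_s<\frac1{3Q_r}\qquad(r\ge1).$$
Define
$$P_r=\tfrac12Q_r+3Q_r\mathbb N_0,\qquad E_r=\{n\ge0:\ d(n-m)<2r\text{ for some }m\in P_r\}.$$

Modulo $Q_r$, the set $G$ is represented by $2t_r+1$ numbers in $[-Q_r/4,Q_r/4]$. So $E_r$ lies in at most $4r(2t_r+1)$ residue classes, each represented in $[Q_r/8,7Q_r/8]$. Such a class has no point in $[0,N]$ if $N<Q_r/8$, and has at most $N/Q_r+1\le9N/Q_r$ points there otherwise. Hence $|E_r\cap[0,N]|\le\varepsilon_rN$ for every $N$.

The set $Z_r=\{n\ge0:d(n)<r+\sqrt n\}$ has $O_r(\sqrt N\log N)$ points in $[0,N]$. As $P_r$ has density $1/(3Q_r)$, the set
$$A_r=P_r\setminus\Bigl(Z_r\cup\bigcup_{s>r}E_s\Bigr)$$
has positive lower density. Moreover,
$$|n-m|\ge d(n-m)\ge r+s\qquad\text{if }n\in A_r,\ m\in A_s,\ (n,r)\ne(m,s).\tag{4}$$
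For $r<s$ this holds because $n\notin E_s$, and the case $r>s$ is symmetric. For $r=s$, the number $n-m$ is a non-zero multiple of $3Q_r$. Each point of $G$ either has modulus at most $Q_r/4$ or is a multiple of $Q_r$ not divisible by $3$. So $d(n-m)\ge Q_r\ge2r$.

**The vector.** Choose a sequence $(y^{(r)})_{r\ge1}$, every tail of which is dense in $Y$, such that $y^{(r)}$ is supported in $[0,r)$ and has entries of modulus at most $r$. Put
$$x_{n+j}=y^{(r)}_j\qquad(r\ge1,\ n\in A_r,\ 0\le j<r),$$
and let all other coordinates of $x$ be zero. These blocks are disjoint by (4).

If $k=n+j$ lies in such a block, then $n\ge d(n)\ge r+\sqrt n$. Therefore $|x_k|\le r\le k\le2n$ and $d(k)\ge\sqrt n\ge\sqrt{k/2}$. It follows that $x\in Y$.

Now let $m\in A_s$ and $z=B^mx-y^{(s)}$. If $z_k\ne0$, then $k=n-m+j$ for some $r$, some $n\in A_r$ with $n>m$, and some $0\le j<r$. By (4), $|z_k|\le r\le k$ and $d(k)\ge s$. Hence, for every $R$,
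$$\sup_{m\in A_s}\|B^mx-y^{(s)}\|_R\le\sum_{k\ge1}k\,(R\,2^{-s})^k\longrightarrow0\qquad(s\to\infty).$$
Every non-empty open subset of $Y$ therefore contains $\{B^mx:m\in A_s\}$ for some $s$. So $x$ is frequently hypercyclic. ∎
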